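# A short proof that the peaks of the stochastic heat equation are multifractal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoshnevisan, Kim and Xiao proved that the peaks of the parabolic Anderson model at relative height $\gamma$ have macroscopic Hausdorff dimension $1-\gamma^{3/2}$. We give a short proof of this theorem and of its nonlinear and additive versions. The sharp tail asymptotics, which the original proof imports, are proved here by an explicit supersolution and one change of measure. Approximate independence comes from a single $L^2$ estimate.

## 1. Introduction

### 1.1 The theorems

Let $\xi$ be space-time white noise, let $\sigma:\mathbb R\to\mathbb R$ be Lipschitz, and put $p_s(x)=(2\pi s)^{-1/2}e^{-x^2/2s}$. The solution of $\partial_su=\frac12u''+\sigma(u)\xi$ with $u(0,\cdot)=1$ is defined by

$$
u(s,x)=1+\int_0^s\!\!\int_{\mathbb R}p_{s-r}(x-y)\,\sigma(u(r,y))\,\xi(dr\,dy).\tag{1}
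$$

The parabolic Anderson model is the case $\sigma(z)=z$. Throughout, $t>0$ is fixed, constants may depend on $t$ and $\sigma$, and $\|\cdot\|_k$ is the norm of $L^k(\mathbb P)$.

Let $S_n=[e^{n-1},e^n)$. For $A\subset[1,\infty)$ and $\rho>0$, put

$$
\nu^n_\rho(A)=\inf\sum_j\big(|I_j|/e^n\big)^\rho,
$$

where the infimum is over finite covers of $A\cap S_n$ by intervals $I_j$ of length at least 1. The macroscopic Hausdorff dimension of Barlow and Taylor [1] is

$$
\operatorname{Dim}A=\inf\Big\{\rho>0:\ \sum_{n\ge1}\nu^n_\rho(A)<\infty\Big\}.
$$

Bounded changes to $A$ do not affect it. Define

$$
\kappa=\frac{4\sqrt2}{3\sqrt t},\qquad X(x)=\kappa^{2/3}\log u(t,x)=\Big(\frac{32}{9t}\Big)^{1/3}\log u(t,x),
$$

$$
\mathcal P(\gamma)=\{x\ge e:\ X(x)\ge\gamma(\log x)^{2/3}\}.
$$

**Theorem 1** ([14, Theorems 1.2 and 7.1]). *Suppose that, for some $0<\ell\le L<\infty$,*

$$
\ell|z|\le|\sigma(z)|\le L|z|\qquad(z\in\mathbb R).\tag{2}
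$$

*Almost surely, the following holds for every $\gamma>0$. If $\gamma^{3/2}>L^2$, then $\mathcal P(\gamma)$ is bounded. Otherwise*

$$
1-\gamma^{3/2}/\ell^2\ \le\ \operatorname{Dim}\mathcal P(\gamma)\ \le\ 1-\gamma^{3/2}/L^2 .
$$

*Consequently $\ell^{4/3}\le\limsup_{x\to\infty}X(x)/(\log x)^{2/3}\le L^{4/3}$.*

*In particular, for the parabolic Anderson model, $\operatorname{Dim}\mathcal P(\gamma)=1-\gamma^{3/2}$ for $0<\gamma\le1$, and $\mathcal P(\gamma)$ is bounded for $\gamma>1$.*

The dimension is less than 1 and tends to 1 as $\gamma\downarrow0$. It therefore takes infinitely many values, so the peaks are multifractal.

**Theorem 2** ([14, Theorem 1.3], normalized as in Theorem 6.1 there). *Let $Z$ solve $\partial_sZ=\frac12Z''+\xi$ with $Z(0,\cdot)=0$. Almost surely, the set*

$$
\{x\ge e:\ Z(t,x)\ge\gamma(t/\pi)^{1/4}(2\log x)^{1/2}\}
$$

*has dimension $1-\gamma^2$ for every $\gamma\in(0,1]$ and is bounded for every $\gamma>1$.*

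Numbering in [14] refers to the arXiv version of March 2015. We do not treat its separate results on Brownian motion, the Ornstein–Uhlenbeck process and colored noise.

### 1.2 Previous work

Conus, Joseph and Khoshnevisan [6] found the order $(\log x)^{2/3}$ of the highest peaks. Chen [5] found the constant for the parabolic Anderson model. Khoshnevisan, Kim and Xiao [14] then proved Theorems 1 and 2. Their proof of Theorem 1 imports three substantial results:

- Chen's high-moment and tail asymptotics [5], which rest on Feynman–Kac large deviations and a variational problem;
- the moment comparison theorem of Joseph, Khoshnevisan and Mueller [11], for nonlinear $\sigma$;
- the localization estimates of [6] for truncated Picard iterates, with control of all moments.

It combines these with the Gärtner–Ellis theorem, quantitative chaining and a macroscopic Frostman lemma.

Later approaches to the upper tail use exact formulas or Gibbsian line ensembles; see, for example, [7]. For the Airy$_1$ process, Bhattacharjee and Pu [3] replace localization by association, while importing tail and covariance estimates and using the dimension criteria of [14]. We know of no later work that gives a shorter complete route to Theorem 1.

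### 1.3 What is new

The contribution is the proof, which uses none of the results just listed.

1. **Upper bound on the tail (Section 2).** An explicit bounded supersolution gives the moment bound with the sharp constant $1/24$.
2. **Lower bound on the tail (Section 3).** One change of measure and Hölder's inequality give the sharp constant. No lower bound on moments is needed.
3. **Independence (Section 4).** We switch off the noise outside a strip and estimate only the second moment of the error.

Section 5 finishes by counting intervals. It keeps the idea from [14] of finding a peak in every block of length $e^{\theta n}$.

All three steps apply directly to nonlinear $\sigma$. This matters when $\ell<L$. In that case [14, Proposition 7.4] appeals to the Gärtner–Ellis theorem, but moment bounds with different constants do not by themselves supply the limit that theorem requires. Lemma 4 below proves the asserted lower bound directly.

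### 1.4 Standard facts

Besides stochastic calculus and Kolmogorov's continuity theorem, the proofs of Theorems 1 and 2 use only the following basic facts.

- Picard iteration gives a unique continuous adapted solution of (1) with $\sup_{s\le t,\,x}\|u(s,x)\|_k<\infty$ for every $k$. The same holds when the $y$-integral is restricted to an interval. The solution of (1) is stationary in $x$, and $\|u(t,x)-u(t,y)\|_k\le C_k|x-y|^{1/2}$. See [13, 19].
- If $\sigma(0)=0$, then almost surely $u>0$ everywhere [16, 18]. This is already needed to define $X$.

We need no information on how any of these constants depend on $k$.

## 2. The upper bound on the tail

**Lemma 3.** *Assume (2). For every integer $k\ge2$,*

$$
\mathbb E\,u(t,0)^k\le\exp\Big(\frac{L^4k^3t}{24}+\frac{L^2k^2(1+t)}4\Big).\tag{3}
$$

*Consequently, as $z\to\infty$,*

$$
\mathbb P\{\log u(t,0)\ge z\}\le\exp\big(-\kappa L^{-2}z^{3/2}+O(z)\big).
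$$

The function $W$ below is a bounded substitute for the ground state $\exp(-\frac{L^2}{2}\sum_{i<j}|x_i-x_j|)$ of the attractive Bose gas, which underlies the moment computations in [12, 2]. Both have the same logarithmic cusp where $x_i=x_j$. The corresponding large-time asymptotics are proved in [4].

*Proof.* Let $T_s=e^{s\Delta/2}$ be the heat semigroup on $\mathbb R^k$, and let $\mu$ be the positive measure $\sum_{i<j}\delta(y_i-y_j)\,dy$. For $f\ge0$ on $[0,t]\times\mathbb R^k$, put

$$
Kf(s,x)=\int_0^sT_{s-r}\big[f(r,\cdot)\mu\big](x)\,dr .
$$

The operator $K$ is linear and order preserving. Let $m(s,x)=\mathbb E\prod_{i=1}^ku(s,x_i)$.

*Step 1: $m\le1+L^2Km$.* Fix $(s,x)$. For $r\le s$, let $N_i(r)$ be the right side of (1) at $(s,x_i)$, with the time integral stopped at $r$. Each $N_i$ is a continuous martingale with all moments finite, and $N_i(s)=u(s,x_i)$. For $r<s$, stochastic Fubini gives

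$$
N_i(r)=\int p_{s-r}(x_i-y)u(r,y)\,dy\ge0.
$$

By Itô's product formula,

$$
m(s,x)=1+\sum_{i<j}\int_0^s\!\!\int p_{s-r}(x_i-y)p_{s-r}(x_j-y)\,\mathbb E\Big[\sigma(u(r,y))^2\prod_{l\ne i,j}N_l(r)\Big]dy\,dr .
$$

Use $\sigma(u)^2\le L^2u^2$ and insert the formula for $N_l(r)$. This gives $m\le1+L^2Km$.

*Step 2: a supersolution.* Put

$$
\Psi(x)=\frac{L^2}2\sum_{i<j}e^{-|x_i-x_j|},\qquad W=e^\Psi,\qquad\lambda=\frac{L^4k^3}{24}+\frac{L^2k^2}4 .
$$

Then $0\le\Psi\le L^2k^2/4$. Almost everywhere $\partial_i\Psi=\frac{L^2}2\sum_ja_{ij}$, where $a_{ij}=-\operatorname{sgn}(x_i-x_j)e^{-|x_i-x_j|}$ is antisymmetric and lies in $[-1,1]$.

For $a,b,c\in[-1,1]$,

$$
2(1+ab+bc+ca)=(1+a)(1+b)(1+c)+(1-a)(1-b)(1-c)\ge0 .
$$

Symmetrizing over triples, as in the classical count of cyclic triangles in a tournament, we obtain

$$
\sum_i\Big(\sum_ja_{ij}\Big)^2=-\frac13\sum_{i,j,l}\big(a_{ij}a_{jl}+a_{jl}a_{li}+a_{li}a_{ij}\big)\le\frac{k^3}3 .
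$$

Thus $\frac12|\nabla\Psi|^2\le L^4k^3/24$.

Since $(e^{-|x|})''=e^{-|x|}-2\delta$, we have $\frac12\Delta\Psi=\Psi-L^2\mu$ as distributions. The function $W$ is bounded and Lipschitz, and $\nabla W=W\nabla\Psi$. Hence, as measures,

$$
\tfrac12\Delta W=\big(\tfrac12|\nabla\Psi|^2+\Psi\big)W-L^2W\mu\ \le\ \lambda W-L^2W\mu .
$$

Set $w(s,x)=e^{\lambda s}W(x)$. For $0<r<s$,

$$
\frac d{dr}\,T_{s-r}w(r,\cdot)=e^{\lambda r}\,T_{s-r}\big[\lambda W-\tfrac12\Delta W\big]\ \ge\ L^2\,T_{s-r}\big[w(r,\cdot)\mu\big].
$$

Integrating over $r$ and using $T_sW\ge1$ gives $w\ge1+L^2Kw$.

*Step 3: comparison.* On $[0,t]\times\mathbb R^k$, both $m$ and $w$ are bounded and $w\ge1$. Let $c=\sup(m/w)$. By Steps 1 and 2,

$$
m\le1+cL^2Kw\le cw-(c-1).
$$

If $c>1$, this gives $m/w\le c-(c-1)/\sup w$, contradicting the definition of $c$. So $m\le w$. Evaluating at $(t,0)$ proves (3).

Finally, take $k=\lceil(8z/(L^4t))^{1/2}\rceil$ and apply Markov's inequality. The resulting exponent is $L^4k^3t/24-kz+O(k^2)=-\kappa L^{-2}z^{3/2}+O(z)$. ∎

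## 3. The lower bound on the tail

Let $h$ be a predictable field with $\int_0^t\!\int h^2\le2J$ almost surely, where $J$ is a constant. Consider the exponential martingale

$$
D_s=\exp\Big(\int_0^s\!\!\int h\,d\xi-\frac12\int_0^s\!\!\int h^2\Big)=1+\int_0^s\!\!\int D_r\,h(r,y)\,\xi(dr\,dy).
$$

It has mean one. For $q\ge1$, the power $D_s^q$ is at most $e^{q(q-1)J}$ times the exponential martingale of $qh$. Hence

$$
\|D_s\|_q\le e^{(q-1)J}\qquad(s\le t).\tag{4}
$$

The function $f(s,x)=\mathbb E[D_su(s,x)]$ is therefore bounded on $[0,t]\times\mathbb R$. By (1) and the Itô isometry,

$$
f(s,x)=1+\int_0^s\!\!\int p_{s-r}(x-y)\,\mathbb E\big[D_r\,h(r,y)\,\sigma(u(r,y))\big]\,dy\,dr .\tag{5}
$$

We choose $h$ so that (5) becomes a heat equation with a $\operatorname{sech}^2$ potential. This potential is the known optimal noise profile in the weak-noise theory of the KPZ equation [15, 9].

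**Lemma 4.** *Assume (2). As $z\to\infty$,*

$$
\mathbb P\{\log u(t,0)\ge z\}\ge\exp\big(-(\kappa\ell^{-2}+o(1))z^{3/2}\big).
$$

*Proof.* Define $a>0$ by $e^{a^2t/2}=2e^z$. Let $\psi(x)=\operatorname{sech}(ax)$ and $V=a^2\psi^2$. Direct computation gives

$$
\tfrac12\psi''+V\psi=\tfrac12a^2\psi,\qquad\int V^2=\tfrac43a^3 .
$$

Take $h(r,y)=V(y)\,u(r,y)/\sigma(u(r,y))$. Since $|h|\le V/\ell$, we may take

$$
J=\frac{2ta^3}{3\ell^2}=\kappa\ell^{-2}(z+\log2)^{3/2}.
$$

Equation (5) becomes

$$
f(s,x)=1+\int_0^s\!\!\int p_{s-r}(x-y)V(y)f(r,y)\,dy\,dr .
$$

The function $e^{a^2s/2}\psi(x)$ solves the same equation with the first term $1$ replaced by $p_s*\psi\le1$. Since $V$ is bounded and nonnegative, iterating the two equations gives $f(s,x)\ge e^{a^2s/2}\psi(x)$.

Write $U=u(t,0)$. We have shown that $\mathbb E[D_tU]\ge2e^z$. As $\mathbb ED_t=1$, it follows that

$$
\mathbb E\big[D_tU\,\mathbf 1_{\{U\ge e^z\}}\big]\ge e^z .
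$$

Fix $\varepsilon>0$, and define $q<\infty$ by $\frac1{1+\varepsilon}+\frac1q+\frac\varepsilon{1+2\varepsilon}=1$. Hölder's inequality and (4) give

$$
e^z\le e^{\varepsilon J}\,\|U\|_q\;\mathbb P\{U\ge e^z\}^{\varepsilon/(1+2\varepsilon)} .
$$

The number $\|U\|_q$ is finite and does not depend on $z$. Once $e^z\ge\|U\|_q$, we get $\mathbb P\{U\ge e^z\}\ge e^{-(1+2\varepsilon)J}$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

## 4. Independence

**Lemma 5.** *Let $\sigma$ be any Lipschitz function. For each $R\ge1$ there are independent random variables $Y_x$, $x\in2R\mathbb Z$, such that*

$$
\mathbb E|u(t,x)-Y_x|^2\le Ce^{-R},
$$

*where $C$ does not depend on $R$ or $x$.*

*Proof.* Let $\tilde u$ solve (1) with the $y$-integral restricted to $|y|<R$, and put $d(s,x)=\mathbb E|u(s,x)-\tilde u(s,x)|^2$. We have $\mathbf 1_{\{|y|\ge R\}}\le2e^{-R}\cosh y$. Since $\sigma$ is Lipschitz and $\mathbb E\,\sigma(u)^2$ is bounded, the Itô isometry gives

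$$
d(s,x)\le C_0\int_0^s\!\!\int p_{s-r}(x-y)^2\big[d(r,y)+e^{-R}\cosh y\big]\,dy\,dr\qquad(s\le t),
$$

with $C_0$ independent of $R$. Also,

$$
\int p_r(x-y)^2\cosh y\,dy=(4\pi r)^{-1/2}e^{r/4}\cosh x .
$$

For $b>1/4$, the finite number $M=\sup_{s\le t,\,x}e^{-bs}d(s,x)/\cosh x$ therefore satisfies

$$
M\le C_0(M+e^{-R})\int_0^\infty\frac{e^{(1/4-b)r}}{\sqrt{4\pi r}}\,dr=\frac{C_0}{\sqrt{4b-1}}\,(M+e^{-R}).
$$

Choose $b$ so that the last coefficient is at most $1/2$. Then $M\le e^{-R}$, so $d(t,0)\le e^{bt}e^{-R}$.

Set $Y_0=\tilde u(t,0)$, and define $Y_x$ by translating the construction. By Picard iteration, $Y_x$ depends only on the noise in $[0,t]\times(x-R,x+R)$. These strips are disjoint for $x\in2R\mathbb Z$. ∎

## 5. Counting intervals

Let $v$ be a continuous stationary process on $\mathbb R$. Consider two properties.

- **(A)** For every $k$, $\|v(x)-v(y)\|_k\le C_k|x-y|^{1/2}$.
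- **(B)** The conclusion of Lemma 5 holds with $v$ in place of $u(t,\cdot)$.

**Lemma 6.** *Let $H$ be nondecreasing, and let $A=\{x\ge e:\ v(x)\ge H(\log x)\}$.*

*(i) Assume (A), and suppose that $\mathbb P\{v(0)\ge H(n-1)-1\}\le e^{-\beta n+o(n)}$. Then almost surely $\operatorname{Dim}A\le1-\beta$ if $\beta\le1$, and $A$ is bounded if $\beta>1$.*

*(ii) Assume (B), and suppose that $\mathbb P\{v(0)\ge H(n)+2\}\ge e^{-\alpha n+o(n)}$ with $0<\alpha<1$. Then almost surely $\operatorname{Dim}A\ge1-\alpha$.*

*Proof.* (i) By Kolmogorov's theorem, the $\frac14$-Hölder seminorm $G$ of $v$ on $[0,1]$ has all moments finite. Fix $\varepsilon>0$. If $G\le e^{\varepsilon n/4}$, then $\max_{[0,1]}v$ exceeds the maximum over $[0,1]\cap e^{-\varepsilon n}\mathbb Z$ by at most 1. Hence

$$
\mathbb P\Big\{\max_{[0,1]}v\ge H(n-1)\Big\}\le2e^{\varepsilon n}e^{-\beta n+o(n)}+\mathbb P\{G>e^{\varepsilon n/4}\}\le e^{(\varepsilon-\beta)n+o(n)} .
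$$

Let $N_n$ be the number of intervals $[j,j+1)$, $j\in\mathbb Z$, that meet $A\cap S_n$. By stationarity, and because $\varepsilon$ is arbitrary,

$$
\mathbb EN_n\le e^{(1-\beta)n+o(n)}.
$$

If $\beta>1$, then $\sum_nN_n<\infty$ almost surely, so $A$ is bounded. If $\beta\le1$ and $\rho>1-\beta$, then $\sum_n\nu^n_\rho(A)\le\sum_ne^{-\rho n}N_n<\infty$ almost surely.

(ii) Fix $\theta\in(\alpha,1)$. Fill $S_n$ from the left with disjoint blocks of length $e^{\theta n}$, discarding the remainder. For large $n$ there are at least $\frac12e^{(1-\theta)n}$ blocks.

Apply (B) with $R=n^2$. For $x\in2n^2\mathbb Z$, Chebyshev's inequality gives $\mathbb P\{|v(x)-Y_x|>1\}\le Ce^{-n^2}$. So, uniformly in $x$,

$$
\mathbb P\{Y_x\ge H(n)+1\}\ge e^{-\alpha n+o(n)} .
$$

Each block contains $e^{\theta n+o(n)}$ points of $2n^2\mathbb Z$. It meets $A$ if one of these points has both $Y_x\ge H(n)+1$ and $|v(x)-Y_x|\le1$. By a union bound and the independence of the $Y_x$,

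$$
\mathbb P\{\text{some block in }S_n\text{ misses }A\}\le Ce^{n-n^2}+e^n\exp\big(-e^{(\theta-\alpha)n+o(n)}\big).
$$

This is summable. Almost surely, therefore, $A$ meets every block of $S_n$ for all large $n$.

Fix such an $n$ and a cover of $A\cap S_n$ by intervals of lengths $r_j\in[1,e^n]$. The $j$th interval meets at most $r_je^{-\theta n}+2\le3r_j^{1-\theta}$ blocks. Hence $3\sum_jr_j^{1-\theta}\ge\frac12e^{(1-\theta)n}$. For every $0<\rho\le1-\theta$ this gives

$$
\sum_j(r_j/e^n)^\rho\ge\sum_j(r_j/e^n)^{1-\theta}\ge\tfrac16 .
$$

A cover containing an interval longer than $e^n$ has sum at least 1. Thus $\nu^n_\rho(A)\ge\frac16$ for all large $n$, and $\operatorname{Dim}A\ge1-\theta$. Let $\theta\downarrow\alpha$ along a sequence. ∎

**Proof of Theorem 1.** The process $v=u(t,\cdot)$ satisfies (A) by Section 1.4 and (B) by Lemma 5. Take $H(r)=\exp(\gamma(r/\kappa)^{2/3})$, so that $A=\mathcal P(\gamma)$.

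Both $z=\log(H(n-1)-1)$ and $z=\log(H(n)+2)$ satisfy $\kappa z^{3/2}=\gamma^{3/2}n+o(n)$. Lemmas 3 and 4 therefore give the tail estimates in Lemma 6 with

$$
\beta=\gamma^{3/2}/L^2,\qquad\alpha=\gamma^{3/2}/\ell^2 .
$$

If $\alpha\ge1$, the claimed lower bound is trivial. This proves the assertions about $\mathcal P(\gamma)$ for each fixed $\gamma$, and hence simultaneously for all rational $\gamma$. They extend to all $\gamma$ because $\mathcal P(\gamma)$ decreases in $\gamma$ and the bounds are continuous.

The bounds on the $\limsup$ follow because a set of positive dimension is unbounded. ∎

**Proof of Theorem 2.** We have $Z=u-1$, where $u$ solves (1) with $\sigma\equiv1$. So $v=Z(t,\cdot)$ satisfies (A) and (B). The variable $v(0)$ is centered Gaussian with variance $\int_0^t(4\pi s)^{-1/2}ds=(t/\pi)^{1/2}$.

With $H(r)=\gamma(t/\pi)^{1/4}\sqrt{2r}$, the Gaussian tail gives $\alpha=\beta=\gamma^2$ in Lemma 6. Conclude as before. ∎

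By monotonicity in $\gamma$, both theorems also hold when the peak sets are defined by strict inequalities.

## 6. Two complements

The proofs of Theorems 1 and 2 are complete. This section covers two further details of the statements in [14].

### 6.1 Absolute values

The introduction of [14] defines peak sets using $|X|$, although its proofs concern the one-sided sets above. The dimension formulas hold under either definition.

For the additive equation, apply Lemma 6 to $|Z(t,\cdot)|$. For the parabolic Anderson model, it suffices to prove the following.

**Proposition 7.** *Let $\sigma(z)=z$ and $\gamma>0$. Then $\{x\ge e:\ X(x)\le-\gamma(\log x)^{2/3}\}$ is almost surely bounded.*

We use Ehrhard's inequality [8] in this form: if $F$ is convex on $\mathbb R^N$ and $g$ is a standard Gaussian vector, then $z\mapsto\Phi^{-1}(\mathbb P\{F(g)\le z\})$ is concave. Here $\Phi$ is the standard normal distribution function. Its use for lower tails follows Paouris and Valettas [17]; see [10] for polymer models.

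*Proof.* Write $U=u(t,0)$. Let $(e_j)$ be an orthonormal basis of $L^2([0,t]\times\mathbb R)$ consisting of bounded functions, and let $B$ be an independent Brownian motion. Fix $N$, and define vectors $g,\eta\in\mathbb R^N$ by

$$
g_j=\int e_j\,d\xi,\qquad\eta_j=\int_0^te_j(t-r,B_r)\,dr .
$$

For $c\in\mathbb R^N$, apply (5) with $h=\sum_{j\le N}c_je_j$. The classical Feynman–Kac formula for a bounded potential gives

$$
\mathbb E\big[Ue^{c\cdot g-|c|^2/2}\big]=\mathbb E_B\,e^{c\cdot\eta}.
$$

The variable $U_N=\mathbb E_B\,e^{g\cdot\eta-|\eta|^2/2}$ satisfies the same identity. By uniqueness of Laplace transforms, $U_N=\mathbb E[U\mid g]$. Hence $U_N\to U$ almost surely. Moreover, $\log U_N$ is a convex function of $g$, by Hölder's inequality.

By Lemma 4, $\log U$ is unbounded above. Its distribution function therefore has continuity points $z_0<z_1$ at which it takes distinct values in $(0,1)$. For $z<z_0$, the concave function $\Phi^{-1}(\mathbb P\{\log U_N\le z\})$ lies below the line through its values at $z_0$ and $z_1$. As $N\to\infty$, these lines converge to a line of positive slope. Thus, for some $c_1>0$,

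$$
\mathbb P\{\log U<-z\}\le Ce^{-c_1z^2}\qquad(z\ge0).
$$

It follows that $v=1/u(t,\cdot)$ has all moments finite. It satisfies (A), since

$$
\|v(x)-v(y)\|_k\le\|v(0)\|_{3k}^2\,\|u(t,x)-u(t,y)\|_{3k}.
$$

With $H$ as in the proof of Theorem 1, $\mathbb P\{v(0)\ge H(n-1)-1\}\le e^{-c_2n^{4/3}}$ for some $c_2>0$ and all large $n$. Apply Lemma 6(i) with $\beta=2$. ∎

### 6.2 The critical level for the additive equation

Theorem 6.1 of [14] also records that the set in Theorem 2 is almost surely unbounded when $\gamma=1$. Here is a direct proof.

For $j\ge2$, put $x_j=j\sqrt{\log j}$. Let $Y_j$ be the part of the Wiener integral $Z(t,x_j)$ that comes from the strip $|y-x_j|<\frac12\sqrt{\log j}$. These strips are disjoint, so the $Y_j$ are independent.

The error $Z(t,x_j)-Y_j$ is centered Gaussian with variance at most $Cj^{-1/(4t)}$. Hence

$$
\sum_j\mathbb P\{|Z(t,x_j)-Y_j|>1/\log j\}<\infty .
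$$

Put $b_j=(t/\pi)^{1/4}(2\log x_j)^{1/2}$. The Gaussian tail bound gives $\mathbb P\{Z(t,x_j)\ge b_j+2/\log j\}\ge c/(j\log j)$ for large $j$. Therefore $\sum_j\mathbb P\{Y_j\ge b_j+1/\log j\}=\infty$. The two Borel–Cantelli lemmas show that almost surely $Z(t,x_j)\ge b_j$ infinitely often. ∎

## References

[1] M. T. Barlow and S. J. Taylor, Defining fractal subsets of $\mathbb Z^d$, *Proc. London Math. Soc.* 64 (1992), 125–152.

[2] L. Bertini and N. Cancrini, The stochastic heat equation: Feynman–Kac formula and intermittence, *J. Stat. Phys.* 78 (1995), 1377–1401.

[3] S. Bhattacharjee and F. Pu, Macroscopic Hausdorff dimension of the level sets of the Airy processes, arXiv:2501.00772.

[4] X. Chen, Precise intermittency for the parabolic Anderson equation with an $(1+1)$-dimensional time–space white noise, *Ann. Inst. H. Poincaré Probab. Statist.* 51 (2015), 1486–1499.

[5] X. Chen, Spatial asymptotics for the parabolic Anderson models with generalized time–space Gaussian noise, *Ann. Probab.* 44 (2016), 1535–1598.

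[6] D. Conus, M. Joseph and D. Khoshnevisan, On the chaotic character of the stochastic heat equation, before the onset of intermittency, *Ann. Probab.* 41 (2013), 2225–2260.

[7] I. Corwin and P. Ghosal, KPZ equation tails for general initial data, *Electron. J. Probab.* 25 (2020).

[8] A. Ehrhard, Symétrisation dans l'espace de Gauss, *Math. Scand.* 53 (1983), 281–301.

[9] P. Y. Gaudreau Lamarre, Y. Lin and L.-C. Tsai, KPZ equation with a small noise, deep upper tail and limit shape, arXiv:2106.13313.

[10] *Moments comparison inequalities for critical 2d stochastic heat flow, polymers and GMC*, preprint, arXiv:2609.12820 (2026).

[11] M. Joseph, D. Khoshnevisan and C. Mueller, Strong invariance and noise-comparison principles for some parabolic stochastic PDEs, *Ann. Probab.* 45 (2017), 377–403.

[12] M. Kardar, Replica Bethe ansatz studies of two-dimensional interfaces with quenched random impurities, *Nuclear Phys. B* 290 (1987), 582–602.

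[13] D. Khoshnevisan, *Analysis of Stochastic Partial Differential Equations*, CBMS Regional Conference Series 119, Amer. Math. Soc., 2014.

[14] D. Khoshnevisan, K. Kim and Y. Xiao, Intermittency and multifractality: a case study via parabolic stochastic PDEs, *Ann. Probab.* 45 (2017), 3697–3751; arXiv:1503.06249.

[15] B. Meerson, E. Katzav and A. Vilenkin, Large deviations of surface height in the Kardar–Parisi–Zhang equation, *Phys. Rev. Lett.* 116 (2016), 070601.

[16] C. Mueller, On the support of solutions to the heat equation with noise, *Stochastics Stochastics Rep.* 37 (1991), 225–245.

[17] G. Paouris and P. Valettas, A Gaussian small deviation inequality for convex functions, *Ann. Probab.* 46 (2018), 1441–1454.

[18] T. Shiga, Two contrasting properties of solutions for one-dimensional stochastic partial differential equations, *Canad. J. Math.* 46 (1994), 415–437.

[19] J. B. Walsh, An introduction to stochastic partial differential equations, *Lecture Notes in Math.* 1180, Springer, 1986, 265–439.
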